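\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{restatedinner}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{Theorem #1}\begin{restatedinner}}{\end{restatedinner}}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tops}{\mathrm{top}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\tog}{\mathrm{tog}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\In}{\mathrm{In}}
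\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\Tog}{\mathrm{Tog}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\title{Independence Posets of Graphs with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas and Williams built a poset on the independent sets of an acyclic directed graph, and factored its rowmotion into flips and into toggles. We extend the construction to a class of directed graphs with cycles. The resulting posets include their independence posets and all semidistrim lattices. For every graph in the class, flips and toggles generate the same group, and this group contains rowmotion.

For an arbitrary finite semidistributive lattice we give an explicit word in the flips that computes rowmotion. We then show that repeated letters cannot be avoided: rowmotion on a semidistributive lattice is a product of distinct flips if and only if the lattice is trim.
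\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite directed graph on a vertex set $V$, without loops or repeated edges. Directed cycles are allowed, including those of length two. We identify a set of vertices with the subgraph it induces, and write $\Ind(G)$ for the set of independent sets. The out- and in-neighbors of $g$ form the sets $\Out(g)$ and $\In(g)$. For $S\subseteq V$, the set $\Out[S]$ consists of $S$ and all its out-neighbors, and similarly for $\In[S]$. The \defn{link} of $g$ is $G_g^\circ=G\setminus(\Out[g]\cup\In[g])$. A \defn{linear extension} of $G$ is an ordering $g_1,\dots,g_n$ of $V$ in which $g_i\to g_k$ implies $k<i$. All lattices are finite.

The main theorem of Thomas and Williams \cite[Theorem 1.8]{TWb} says that if $G$ is acyclic, then rowmotion on its independence poset satisfies
\begin{equation}\label{eq:TW}
\row=\flip_{g_n}\circ\cdots\circ\flip_{g_1}=\tog_{g_1}\circ\cdots\circ\tog_{g_n}
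\end{equation}
for every linear extension. They call these two factorizations \defn{slow motion} and \defn{deformotion}. The first was known for distributive lattices \cite{CF} and for trim lattices \cite{TWa}.

Rowmotion is also defined on semidistributive lattices \cite{Bar}, and on the semidistrim lattices of Defant and Williams \cite{DW}, which include the semidistributive and the trim ones; see \cite{Ech} for a linear-algebraic extension. The Galois graphs of these lattices can have cycles. It is observed in \cite[Section 1.4]{TWa} that no ordering of the flips computes rowmotion on the weak order of $S_3$. To our knowledge, factorizations into flips have so far been obtained only in the acyclic case (compare \cite[Section 2]{Inv}). We give such factorizations in the presence of cycles.

\subsection{Tight orthogonal pairs and flips}

The definitions in \cite{TWb} use the partial order generated by $G$. The following versions do not.

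\begin{definition}\label{def:top}
A \defn{tight orthogonal pair}, or \defn{top}, is a pair $(\D,\U)$ of independent sets such that
\[\Out[\D]\cap\U=\emptyset\qquad\text{and}\qquad\Out[\D]\cup\In[\U]=V.\]
We write $\tops(G)$ for the set of tops. The graph $G$ has \defn{unique completions} if each $I\in\Ind(G)$ is the first component of exactly one top $j_I$ and the second component of exactly one top $m_I$. In that case, \defn{rowmotion} is the permutation $\row(j_I)=m_I$.
\end{definition}

\begin{definition}\label{def:flip}
Suppose that $G$ and all its links have unique completions. For $g\in V$ and $(K,I)\in\tops(G_g^\circ)$, draw an arrow labelled $g$ from $m_{I\cup\{g\}}$ to $j_{K\cup\{g\}}$. These \defn{$g$-arrows} match the tops having $g\in\U$ with the tops having $g\in\D$. The \defn{flip} $\flip_g$ exchanges the two ends of every $g$-arrow and fixes all other tops.
\end{definition}

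\subsection{Dismantlable graphs}

A vertex $p$ is \defn{prime} if $a\to p\to b$ always implies $a\ne b$ and $a\to b$. This is the graph-theoretic form of join-primality; see \cite{Mar} and \cite[Section 3.2]{DW}. The \defn{halves} of $G$ at $p$ are
\[G^-=G\setminus\In[p]\qquad\text{and}\qquad G^+=G\setminus\Out[p].\]
The next definition is modelled on the compatibly dismantlable lattices of \cite{DW}.

\begin{definition}
The graph $G$ is \defn{dismantlable} if it is empty, or if it has a prime vertex $p$ such that both halves are dismantlable and $G_p^\circ$ has unique completions.
\end{definition}

\begin{theorem}\label{thm:poset}
\leavevmode
\begin{enumerate}[(i)]
\item If $G$ is dismantlable, then $G$ and its links have unique completions, and the arrows generate a partial order on $\tops(G)$ with minimum $j_\emptyset$ and maximum $m_\emptyset$.
\item Every acyclic graph is dismantlable, and its tops and flips are those of \cite{TWb}.
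\item The Galois graph $G$ of a semidistrim lattice $L$ is dismantlable. There is an isomorphism $L\simeq\tops(G)$ that takes the covers labelled $g$ to the $g$-arrows and respects rowmotion.
\end{enumerate}
\end{theorem}

In cases (ii) and (iii) the arrows are exactly the cover relations. We do not claim or use this for a general dismantlable graph.

\subsection{Rowmotion}

The \defn{toggle} $\tog_g$ sends $I\in\Ind(G)$ to the symmetric difference $I\mathbin{\triangle}\{g\}$ if that set is independent, and fixes $I$ otherwise. It acts on tops by $\tog_g(j_I)=j_{\tog_g(I)}$. Let $\Flip(G)$ and $\Tog(G)$ be the groups of permutations of $\tops(G)$ generated by the flips and by the toggles.

\begin{theorem}\label{thm:main}
If $G$ is dismantlable, then
\[\row\in\Flip(G)=\Tog(G).\]
In particular, rowmotion on any semidistrim lattice is a product of flips, and also a product of toggles.
\end{theorem}

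Striker showed that the toggle group of a connected graph is symmetric or alternating \cite{Str}, so Theorem~\ref{thm:main} also determines $\Flip(G)$. For distributive lattices, the identification of the two groups goes back to Joseph \cite{Jos}. Groups attached to the labelled Hasse diagrams of independence posets of acyclic graphs are studied in \cite{AW}.

\subsection{Semidistributive lattices}

Let $L$ be semidistributive, with Galois graph $G$ and join-irreducibles $j_g$ for $g\in V$. Order $V$ so that $g$ precedes $h$ whenever $j_g<j_h$. We define a word $w(S)$ for each $S\subseteq V$. The word $w(\emptyset)$ is empty. If $p$ is the first vertex of $S$ and $S_p=S\cap\Out(p)$, then
\begin{equation}\label{eq:word}
w(S)=w(S_p)\;p\;\overline{w(S_p)}\;w(S\setminus\{p\}),
\end{equation}
where the bar denotes reversal.

\begin{theorem}\label{thm:word}
On any semidistributive lattice, flipping at the letters of $w(V)$ from left to right computes rowmotion.
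\end{theorem}

This applies, for instance, to the weak order of every finite Coxeter group and to every finite lattice of torsion classes. If $G$ is acyclic, we may order $V$ by a linear extension of $G$. Then every $S_p$ is empty, and we recover the first equality of \eqref{eq:TW}.

\begin{example}
The weak order of $S_3$ has two maximal chains, labelled $a,b,c$ and $c,d,a$ from bottom to top. Its Galois graph consists of the cycles $a\to d\to c\to b\to a$ and $b\to d\to b$. The order $a,c,b,d$ gives $w(V)=dad\cdot bcb\cdot dbd\cdot d$. Since $\flip_b$ and $\flip_d$ commute, rowmotion is computed by $dadbcd$.
\end{example}

\subsection{Words without repeated letters}

Our last result is a converse to \eqref{eq:TW}.

\begin{theorem}\label{thm:converse}
Let $L$ be a semidistrim lattice with Galois graph $G$, and let $g_1,\dots,g_r$ be distinct vertices.
\begin{enumerate}[(i)]
\item We have $\row=\tog_{g_1}\circ\cdots\circ\tog_{g_r}$ if and only if $g_1,\dots,g_r$ is a linear extension of $G$.
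\item If $L$ is semidistributive or trim, then $\row=\flip_{g_r}\circ\cdots\circ\flip_{g_1}$ if and only if $g_1,\dots,g_r$ is a linear extension of $G$.
\end{enumerate}
Hence a semidistrim lattice admits deformotion if and only if it is trim, and a semidistributive lattice admits slow motion if and only if it is trim.
\end{theorem}

For semidistributive lattices, slow motion is therefore equivalent to extremality, to left modularity, and to shellability, whose mutual equivalence is due to \cite{TWa,Muh,CS}. We do not know whether (ii) holds for every semidistrim lattice. The extra hypothesis is used only in Lemma~\ref{lem:descend}.

\subsection{Organization of the paper}

Section~\ref{sec:rec} develops a recursion at a prime vertex. Section~\ref{sec:classes} treats acyclic graphs and semidistrim lattices, completing the proof of Theorem~\ref{thm:poset}. Theorems~\ref{thm:main}, \ref{thm:word} and \ref{thm:converse} are proved in Sections~\ref{sec:toggles}, \ref{sec:word} and \ref{sec:converse}.

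\section{Tight Orthogonal Pair Recursion}\label{sec:rec}

We extend the recursion of \cite[Section 3.3]{TWb} from sinks and sources to prime vertices. For $p$ prime, put
\[A=\In(p),\qquad B=\Out(p),\qquad H=G_p^\circ.\]
Then $V=\{p\}\sqcup A\sqcup B\sqcup H$, every vertex of $A$ points to every vertex of $B$, and
\[G^-=H\cup B,\qquad G^+=H\cup A.\]
For an independent set $I$ of either half, let $\widehat I=I\cup\{p\}$ if $I\subseteq H$, and let $\widehat I=I$ otherwise.

\subsection{Splitting at a prime}

\begin{lemma}\label{lem:split}
If $p$ is prime, then
\[\tops(G)=\{(\D,\widehat\U):(\D,\U)\in\tops(G^-)\}\sqcup\{(\widehat\D,\U):(\D,\U)\in\tops(G^+)\}.\]
Moreover, $G$ has unique completions if and only if both halves do.
\end{lemma}

\begin{proof}
An independent set that meets $A$ avoids $B\cup\{p\}$. So the independent sets meeting $\In[p]$ are the $\widehat I$ with $I\in\Ind(G^+)$, and the remaining ones form $\Ind(G^-)$. Symmetrically, the independent sets meeting $\Out[p]$ are the $\widehat I$ with $I\in\Ind(G^-)$, and the remaining ones form $\Ind(G^+)$.

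In any top, $p\in\Out[\D]\cup\In[\U]$, so $\D$ meets $\In[p]$ or $\U$ meets $\Out[p]$. These cannot both happen, since $\Out[a]\supseteq\Out[p]$ for every $a\in\In[p]$.

For $I\in\Ind(G^-)$, primality gives $\In[\widehat I\,]=\In[I]\cup\In[p]$. The first condition of Definition~\ref{def:top} is equivalent to $\D\cap\In[\U]=\emptyset$. Hence $(\D,\widehat I\,)$ is a top of $G$ exactly when $(\D,I)$ is a top of $G^-$. The other case is symmetric.

By the first paragraph, each projection $\tops(G)\to\Ind(G)$ is the disjoint union of the corresponding projections for the two halves. This proves the last statement.
\end{proof}

From now on we identify $\tops(G)$ with $\tops(G^-)\sqcup\tops(G^+)$.

\begin{lemma}\label{lem:arrows}
If $G$ is dismantlable, then $G$ and its links have unique completions. If $p$ is as in the definition of dismantlability, then every $p$-arrow goes from $\tops(G^-)$ to $\tops(G^+)$, and the other arrows of $G$ are exactly the arrows of the two halves.
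\end{lemma}

\begin{proof}
We induct on $|V|$. Lemma~\ref{lem:split} shows that $G$ has unique completions. The link of $p$ has them by definition, and $m_{I\cup\{p\}}\in\tops(G^-)$ while $j_{K\cup\{p\}}\in\tops(G^+)$.

If $g\in B$, then $g$ is adjacent to all of $A\cup\{p\}$, so $G_g^\circ=(G^-)_g^\circ$. Independent sets containing $g$ are unchanged by $I\mapsto\widehat I$, so the $g$-arrows of $G$ are those of $G^-$. The case $g\in A$ is symmetric.

If $g\in H$, then $p$ is prime in $G_g^\circ$, with halves $(G^\pm)_g^\circ$. So $G_g^\circ$ has unique completions by Lemma~\ref{lem:split}. A top $(K,I)$ of $(G^-)_g^\circ$ gives the top $(K,\widehat I\,)$ of $G_g^\circ$. These two tops define the same arrow, because $\widehat{I\cup\{g\}}=\widehat I\cup\{g\}$. The same holds for $G^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}(i)]
By Lemma~\ref{lem:arrows} and induction, the arrows form no directed cycle. The only top with no incoming arrow is $j_\emptyset$, and the only top with no outgoing arrow is $m_\emptyset$.
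\end{proof}

\begin{lemma}\label{lem:components}
A graph has unique completions if and only if its connected components do. If $G$ is dismantlable, then so is every union of its components. In that case $\tops(G)=\prod_C\tops(C)$ over the components $C$, rowmotion acts coordinatewise, and $\flip_g$ and $\tog_g$ act only on the coordinate containing $g$.
\end{lemma}

\begin{proof}
Definition~\ref{def:top} can be checked one component at a time, which gives everything except dismantlability. For that, induct on $|V|$, and let $C$ be a union of components. If $p\notin C$, then $C$ is a union of components of $G^-$. If $p\in C$, then $p$ is prime in $C$, and its halves and link in $C$ are unions of components of $G^-$, $G^+$ and $H$.
\end{proof}

\subsection{Rowmotion and toggles at a prime}

Write $\row^\pm$ for rowmotion on $\tops(G^\pm)$. For $g\neq p$, let $s_g$ be the permutation of $\tops(G)$ that acts on $\tops(G^\pm)$ as the toggle of $G^\pm$ at $g$ if $g\in G^\pm$, and as the identity otherwise.

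\begin{lemma}\label{lem:row}
If $G$ has unique completions and $p$ is prime, then
\[\row=(\row^-\sqcup\row^+)\circ\tog_p.\]
Moreover, $s_g=\tog_g$ for $g\in H\cup B$, and $s_g=\tog_p\circ\tog_g\circ\tog_p$ for $g\in A$.
\end{lemma}

\begin{proof}
If $I$ meets $A$ or $B$, then $\tog_p$ fixes $j_I$, and $j_I$ and $m_I$ lie in one half and have the same names there.

Now let $K\in\Ind(H)$. The tops $j_K$ and $m_K$ of $G^-$ are the tops $j_K$ and $m_{K\cup\{p\}}$ of $G$. The tops $j_K$ and $m_K$ of $G^+$ are the tops $j_{K\cup\{p\}}$ and $m_K$ of $G$. Since $\tog_p$ exchanges $j_K$ and $j_{K\cup\{p\}}$, the first formula follows.

Toggling at $g\in H$ commutes with $I\mapsto\widehat I$. Toggling at $g\in B$ fixes every independent set meeting $\In[p]$. Finally, toggling at $g\in A$ preserves $\Ind(G^+)$ and fixes all other independent sets, while $\tog_p$ sends each $I\in\Ind(G^+)$ to $\widehat I$.
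\end{proof}

When $p$ is a sink we have $G^-=H$ and $\flip_p=\tog_p$, and Lemma~\ref{lem:row} yields both equalities of \eqref{eq:TW} by induction.

\section{Acyclic Graphs and Semidistrim Lattices}\label{sec:classes}

\subsection{Acyclic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:poset}(ii)]
A sink is prime, and induced subgraphs of an acyclic graph are acyclic. So $G$ is dismantlable by induction and Lemma~\ref{lem:arrows}.

In \cite[Section 2]{TWb}, the unique top with second component $\U$ is built by scanning $V$ in reverse linear extension order and adding to $\D$ each vertex not yet in $\Out[\D]\cup\In[\U]$. The result satisfies Definition~\ref{def:top}, so the two notions of top agree.

Write $u\geq v$ if there is a directed path from $u$ to $v$. For $g\in\U$, the flip of \cite{TWb} is an involution taking $(\D,\U)$ to a top $(\D',\U')$ with $g\in\D'$. It changes $\D$ only at vertices $\le g$, and $\U$ only at vertices $\geq g$. We must show that $(\D'\setminus\{g\},\U\setminus\{g\})$ is a top of $G_g^\circ$.

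Suppose $d\in\D'\setminus\{g\}$ and $u\in\U\cap\Out[d]$. If $d\not\le g$, then $d\in\D$. Otherwise $u\le d<g$, so $u\in\U'$. Both are impossible.

Now let $v\in G_g^\circ$. If $v\not\geq g$, then $\U$ and $\U'$ agree at all vertices $\le v$. If $v>g$, then $\D$ and $\D'$ agree at all vertices $\geq v$. In either case $v\in\Out[\D']\cup\In[\U]$. Since $v$ is not adjacent to $g$, this remains true when $g$ is removed from both sets.
\end{proof}

\subsection{Semidistrim lattices}

We recall what we need from \cite[Sections 3--7]{DW}. The join- and meet-irreducibles of a semidistrim lattice $L$ come in canonical pairs $(j_g,m_g)$, indexed by a set $V$. They satisfy $j_g\not\le m_g$, $(j_g)_*\le m_g$ and $j_g\le(m_g)^*$, where the stars denote the unique lower and upper covers. The \defn{Galois graph} $G$ has an edge $g\to h$ when $g\ne h$ and $j_g\not\le m_h$.

\begin{enumerate}[(L1)]
\item Each cover $x\lessdot y$ has a unique \defn{label} $g$ with $j_g\le y$ and $x\le m_g$. Thus $y=x\vee j_g$ and $x=y\wedge m_g$. The sets $\D(x)$ and $\U(x)$ of labels of the lower and upper covers at $x$ give bijections $\D,\U:L\to\Ind(G)$, and
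\[x=\bigvee_{g\in\D(x)}j_g=\bigwedge_{g\in\U(x)}m_g.\]
Rowmotion is $\U^{-1}\circ\D$.
\item Each interval $N=[u,v]$ is semidistrim. Its pairs are $(u\vee j_g,\,v\wedge m_g)$ for $g$ in $V_N=\{g:u\le m_g\text{ and }j_g\le v\}$. Hence its Galois graph is induced on $V_N$, and its covers have the same labels as in $L$.
\item If $|L|>1$, then $L=[\hat0,m_p]\sqcup[j_p,\hat1]$ for some $p$.
\end{enumerate}

Semidistributive lattices have a further property.

\begin{enumerate}[(L4)]
\item[(L4)] If $L$ is semidistributive and $x\lessdot y$ has label $g$, then $j_g$ is the least $z$ with $z\le y$ and $z\not\le x$. Dually, $m_g$ is the greatest $z$ with $z\ge x$ and $z\not\ge y$.
\end{enumerate}

Indeed, semidistributivity gives a least such $z$. If $z<j_g$, then $z\le m_g$, and so $y=x\vee z\le m_g$, which is false.

\begin{proof}[Proof of Theorem~\ref{thm:poset}(iii)]
By (L1),
\begin{equation}\label{eq:outin}
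g\notin\Out[\D(x)]\iff x\le m_g,\qquad g\notin\In[\U(y)]\iff j_g\le y.
\end{equation}
So $(\D(x),\U(y))$ is a top if and only if $x\le y$ and no $g$ has both $x\le m_g$ and $j_g\le y$. This holds when $x=y$. It fails when $x<y$, as the label of any cover in $[x,y]$ shows. Thus $x\mapsto(\D(x),\U(x))$ is a bijection $L\to\tops(G)$, and $G$ has unique completions.

Let $x\lessdot y$ have label $g$, and put $K=\D(y)\setminus\{g\}$ and $I=\U(x)\setminus\{g\}$. Each $k\in K$ has $j_k\le y\wedge m_g=x$, so $k\notin\In[I]$. A vertex $h\in G_g^\circ$ outside $\Out[K]\cup\In[I]$ would satisfy $j_h\le x\le y\le m_h$, which is impossible. So $(K,I)\in\tops(G_g^\circ)$.

Conversely, let $(K,I)\in\tops(G_g^\circ)$. Define $x$ and $y$ by $\U(x)=I\cup\{g\}$ and $\D(y)=K\cup\{g\}$. Then $j_k\le x$ for all $k\in K$, so $y\le x\vee j_g$. The lower cover $y'=y\wedge m_g$ of $y$ therefore satisfies $y'\le(x\vee j_g)\wedge m_g=x$.

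Suppose $y'<x$, and let $h$ label a cover $y'\lessdot z\le x$. Then $h\neq g$, because $z\le m_g$. Both $g$ and $h$ lie in $\U(y')$, so $h\in G_g^\circ$. But $j_h\le x$ and $y=y'\vee j_g\le m_h$, so $h\notin\Out[K]\cup\In[I]$, a contradiction. Hence $y'=x$.

The tops of $G_g^\circ$ thus correspond to the covers labelled $g$. By (L1), every link has unique completions, and the arrows are the covers.

Finally, take $p$ as in (L3), and suppose $a\to p\to b$. Then $j_a>j_p$ and $j_p\not\le m_b$, so $j_a\not\le m_b$. Also $j_p\le(j_a)_*\le m_a$, so $a\neq b$. Thus $p$ is prime. By (L2), its halves are the Galois graphs of $[\hat0,m_p]$ and $[j_p,\hat1]$, which are dismantlable by induction.
\end{proof}

We identify $L$ with $\tops(G)$. Note that $L$ is trim if and only if $G$ is acyclic. Galois graphs of trim lattices are acyclic \cite[Section 2]{TWa}, and an independence poset of an acyclic graph is trim whenever it is a lattice \cite[Theorem 1.6]{TWb}.

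\section{Flips and Toggles}\label{sec:toggles}

For a graph $C$ with unique completions, let $\Sym_C$ and $\Alt_C$ be the symmetric and alternating groups on $\tops(C)$. Both $\flip_g$ and $\tog_g$ are products of $|\Ind(C_g^\circ)|$ disjoint transpositions.

\begin{lemma}\label{lem:alt}
Let $C$ be connected and dismantlable. Then $\Tog(C)$ contains $\Alt_C$ as its commutator subgroup. A normal subgroup of $\Tog(C)$ that contains a toggle or a flip also contains $\Alt_C$.
\end{lemma}

\begin{proof}
The toggle group of the independent sets of a connected graph is symmetric or alternating \cite[Corollary 3.24]{Str}. If the vertices of $C$ are pairwise adjacent, then flips and toggles are transpositions, and $\Tog(C)=\Sym_C$. Otherwise $|\Ind(C)|\geq5$, and $\Alt_C$ is simple and nonabelian. The claims follow in both cases.
\end{proof}

\begin{restated}{\ref{thm:main}}
If $G$ is dismantlable, then $\row\in\Flip(G)=\Tog(G)$.
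\end{restated}

\begin{proof}
We first show that $\Flip(G)=\Tog(G)$, by induction on $|V|$. By Lemma~\ref{lem:components}, we may assume that $G$ is connected. Let $p$ be as in the definition of dismantlability.

Call the components of $G^-$ and the components of $G^+$ the \emph{factors}. The product $\prod_C\Sym_C$ over all factors acts on $\tops(G^-)\sqcup\tops(G^+)$. By Lemmas~\ref{lem:arrows} and~\ref{lem:components}, it contains the groups
\[F=\langle\flip_g:g\neq p\rangle\qquad\text{and}\qquad T=\langle s_g:g\ne p\rangle.\]
We have $\Flip(G)=\langle F,\flip_p\rangle$ and, by Lemma~\ref{lem:row}, $\Tog(G)=\langle T,\tog_p\rangle$.

\smallskip
\emph{Step I: $F=T$.} Let $\Delta$ be either group, and write $r_g$ for its generators. The element $r_g$ is trivial in the coordinates $C$ with $g\notin C$. By induction, $\Delta$ projects onto $\Tog(C)$ in each coordinate. We claim that $\Delta$ contains $\Alt_C$, acting in the coordinate $C$ alone.

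If $C$ contains a vertex $g\in A\cup B$, then $g$ lies in no other factor. The normal closure of $r_g$ in $\Delta$ is then supported in the coordinate $C$, and it contains $\Alt_C$ by Lemma~\ref{lem:alt}.

Otherwise $C\subseteq H$. Say that $C$ is a component of $G^-$, the other case being symmetric. Since $G$ is connected, $C$ has a neighbor in $A$. So the component $C'$ of $G^+$ containing $C$ meets $A$, and $\Alt_{C'}\subseteq\Delta$. The commutator subgroup of $\langle r_g:g\in C\rangle$ lies in $\Alt_C\times\Alt_{C'}$, and it projects onto $\Alt_C$ by Lemma~\ref{lem:alt}. This proves the claim.

The generators $\flip_g$ and $s_g$ have the same sign in every coordinate. They therefore differ by an element of $\prod_C\Alt_C\subseteq F\cap T$, and so $F=T$.

\smallskip
\emph{Step II: $\flip_p$ and $\tog_p$ are conjugate under $T$.} Let $C$ be a component of $G^-$. Then $C\cap H$ is a union of components of $H$, so it has unique completions. We can thus choose $\varphi_C\in\Sym_C$ with
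\[\varphi_C(j_K)=m_I\quad\text{for all }(K,I)\in\tops(C\cap H),\]
where $j_K$ and $m_I$ are computed in $C$. We check that $\varphi_C$ can be chosen in $T$.
\begin{itemize}
\item If $C\subseteq H$, then $\varphi_C$ is the identity.
\item If at least two independent sets of $C$ meet $B$, then at least two values of $\varphi_C$ are unprescribed, and we choose $\varphi_C$ to be even.
\item Otherwise exactly one independent set $\{b\}$ of $C$ meets $B$. Then $b$ is adjacent to all other vertices of $C$, so $s_b$ is a transposition in the coordinate $C$ alone. Hence $\Sym_C\subseteq T$.
\end{itemize}
The product $\varphi=\prod_C\varphi_C\in T$ fixes $\tops(G^+)$ pointwise. In $\tops(G)$, it sends $j_K$ to $m_{I\cup\{p\}}$ for every $(K,I)\in\tops(H)$. Therefore
\begin{equation}\label{eq:conj}
\tog_p=\varphi^{-1}\circ\flip_p\circ\varphi.
\end{equation}
Steps I and II give $\Flip(G)=\Tog(G)$.

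\smallskip
\emph{Step III: rowmotion.} For any dismantlable $G$, let $e(G)$ be the number of arrows. Lemma~\ref{lem:arrows} gives $e(G)=e(G^-)+e(G^+)+|\Ind(H)|$. By Lemma~\ref{lem:row} and induction, $\row$ has sign $(-1)^{e(G)}$, which is also the sign of the product of all the flips. If $G$ is connected, then $\Flip(G)\supseteq\Alt_G$, so $\row\in\Flip(G)$. The general case follows from Lemma~\ref{lem:components}.
\end{proof}

\section{Rowmotion on Semidistributive Lattices}\label{sec:word}

For a semidistributive lattice, a permutation $\varphi$ as in \eqref{eq:conj} can be assembled from rowmotion on smaller intervals. Keep the order on $V$ used in \eqref{eq:word}. The proof of the next lemma uses the factorization of edges from \cite{RST}.

\begin{lemma}\label{lem:prime}
Let $N=[u,v]$ be an interval in a semidistributive lattice. The first vertex $p$ of $V_N$ is prime in the Galois graph of $N$.
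\end{lemma}

\begin{proof}
Suppose $a\to p\to b$ in $V_N$. Choose a cover $z\lessdot m_b\vee j_p$ with $z\geq m_b$, and let $h$ be its label. Since $j_p\not\le z$, (L4) gives $j_h\le j_p\le v$. Also $m_h\ge z\geq m_b\ge u$. Thus $h\in V_N$, and $h=p$ by the choice of $p$.

It follows that $m_b<m_p$. Since $j_a\not\le m_p$, we get $j_a\not\le m_b$. Since $j_b\le(m_b)^*\le m_p$, we get $a\ne b$.
\end{proof}

\begin{restated}{\ref{thm:word}}
On any semidistributive lattice, flipping at the letters of $w(V)$ from left to right computes rowmotion.
\end{restated}

\begin{proof}
Let a letter $g$ act on an interval $N$ by the flip of $N$ if $g\in V_N$, and trivially otherwise. We prove the following statement by induction on $|S|$:
\begin{quote}
$w(S)$ acts as rowmotion on every interval $N=[u,v]$ with $V_N\subseteq S$.
\end{quote}
This is clear if $S=\emptyset$. Otherwise let $p$ be the first vertex of $S$. If $p\notin V_N$, then $w(S_p)\,p\,\overline{w(S_p)}$ acts trivially, and we are done by induction.

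Suppose $p\in V_N$, so that $p$ is prime in $V_N$ by Lemma~\ref{lem:prime}. Define $A$, $B$ and $H$ inside $V_N$, and note that $B=S_p\cap V_N$. By \eqref{eq:outin} and (L2), the two parts in Lemma~\ref{lem:split} are the intervals
\[N^-=[u,v\wedge m_p]\qquad\text{and}\qquad N^+=[u\vee j_p,v],\]
with Galois graphs $H\cup B$ and $H\cup A$. Every cover between them has label $p$. By induction, $w(S\setminus\{p\})$ acts as $\row^-\sqcup\row^+$. By Lemma~\ref{lem:row}, it remains to show that $w(S_p)\,p\,\overline{w(S_p)}$ acts as $\tog_p$.

For $(K,I)\in\tops(H)$, consider the interval
\[F_K=[\,j_K,\ m_{I\cup\{p\}}\,]\subseteq N^-,\]
with both endpoints computed in $N$. Its Galois graph is $V_N\setminus(\Out[K]\cup\In[I\cup\{p\}])$, which is contained in $B$. Joining either endpoint with $j_p$ gives the element $j_{K\cup\{p\}}$ of $N$. The same is then true of every element of $F_K$, so these intervals are pairwise disjoint.

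We claim that if $z\in F_K$ and the cover $z\lessdot z'$ of $N$ has label $b\in B$, then $z'\in F_K$. If not, then $z\le m_i$ and $z'\not\le m_i$ for some $i\in I\cup\{p\}$. We cannot have $i=p$, since the cover would then have label $p$. So $i\in H$, and (L4) gives $j_p\le m_i\le m_b$. This contradicts $p\to b$.

Starting from any element of $N^-$ and descending along covers labelled in $B$, we eventually reach an element $j_K$ with $K\subseteq H$. By the claim, the intervals $F_K$ therefore partition $N^-$, and each cover labelled in $B$ lies inside one of them.

So $w(S_p)$ fixes $N^+$ pointwise and preserves each $F_K$. By induction it acts on $F_K$ as rowmotion, and hence sends the minimum $j_K$ to the maximum $m_{I\cup\{p\}}$. This is the property of $\varphi$ that gave \eqref{eq:conj}, so $w(S_p)\,p\,\overline{w(S_p)}$ acts as $\tog_p$.
\end{proof}

\section{Slow Motion and Trimness}\label{sec:converse}

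Let $L$ be semidistrim with Galois graph $G$. An \defn{obstruction} for an ordering of $V$ consists of an element $z\in L$ and adjacent vertices $h\in\D(z)$ and $k\in\U(z)$ such that $k$ precedes $h$.

\begin{lemma}\label{lem:obstruction}
An ordering of $V$ with no obstruction is a linear extension of $G$.
\end{lemma}

\begin{proof}
Let $g$ be the first vertex. As there is no obstruction, $g\in\U(z)$ implies $\D(z)\subseteq G_g^\circ$. Each of these two conditions holds for exactly $|\Ind(G_g^\circ)|$ elements $z$, so they are equivalent.

Suppose $g\to b$. The set $Z=\{z:z\not\ge j_g\text{ and }g\notin\U(z)\}$ contains $m_b$, so it has a minimal element $z$. We have $\D(z)\not\subseteq G_g^\circ$ and $g\notin\D(z)$. Hence some cover $z'\lessdot z$ is labelled by a neighbor $h$ of $g$. By minimality, $g\in\U(z')$. But also $h\in\U(z')$, contradicting independence.

Thus $g$ is a sink. The interval $[j_g,\hat1]$ has Galois graph $G\setminus\{g\}$ and has no obstruction, so we conclude by induction.
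\end{proof}

Suppose that $\row=\flip_{g_r}\circ\cdots\circ\flip_{g_1}$, with the $g_i$ distinct. For each $I\in\Ind(G)$, place a \defn{walker} named $I$ at $j_I$, and let the flips move the walkers in turn. At every moment there is exactly one walker on each element of $L$, and the walker $I$ finishes at $m_I$.

\begin{lemma}\label{lem:descend}
Suppose that $L$ is semidistributive or trim. Then every vertex $g$ occurs among the $g_i$, and the walker $I$ descends at $\flip_g$ if and only if $g\in I$.
\end{lemma}

\begin{proof}
If $L$ is semidistributive, let $h\prec g$ mean $j_h<j_g$. If $L$ is trim, let it mean $g\to h$. In either case the relation $\prec$ is acyclic, and we induct along it.

Let $g\in I$. The walker $I$ starts weakly above $j_g$ and finishes weakly below $m_g$. So at some step it descends along a cover $z'\lessdot z$ with $j_g\le z$ and $j_g\not\le z'$. Let $h$ be the label of this cover. Since $z'=z\wedge m_h$, we have $h\in\Out[g]$.

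If $h\ne g$, then $h\prec g$, using (L4) in the semidistributive case. By induction $h\in I$, contradicting independence. So $\flip_g$ occurs, and every walker $I$ containing $g$ descends there. The number of these walkers equals the number of covers labelled $g$, so no other walker descends at $\flip_g$.
\end{proof}

\begin{lemma}\label{lem:noobs}
If the conclusion of Lemma~\ref{lem:descend} holds, then $g_1,\dots,g_r$ has no obstruction.
\end{lemma}

\begin{proof}
Fix $h$, and let $\Sigma=\{z:h\in\D(z)\}$. Just before $\flip_h$, the walkers containing $h$ occupy exactly $\Sigma$. We follow them backwards in time.

Let $k$ precede $h$, and suppose that these walkers occupy exactly $\Sigma$ just after $\flip_k$. Put
\[\Sigma_\U=\{z\in\Sigma:k\in\U(z)\},\qquad\Sigma_\D=\{z\in\Sigma:k\in\D(z)\}.\]
At this moment a walker stands on an element with $k\in\U$ exactly when it has just descended, that is, when it contains $k$. Therefore
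\[|\Sigma_\U|=|\{I\in\Ind(G):h,k\in I\}|=|\Sigma_\D|.\]

If $h$ and $k$ are adjacent, then both sets are empty. So $h$ and $k$ form no obstruction, and $\flip_k$ fixes $\Sigma$ pointwise.

If $h$ and $k$ are not adjacent, take $z\in\Sigma_\U$ and put $x=(z\wedge m_h)\vee j_k$. Then $x\le m_h$ and
\[\flip_k(z)=z\vee j_k=x\vee j_h.\]
By (L2), this element is join-irreducible in $[x,\hat1]$, and its lower cover there has label $h$. Thus $\flip_k(z)\in\Sigma_\D$. Since $|\Sigma_\U|=|\Sigma_\D|$, the flip exchanges these two sets. It fixes the rest of $\Sigma$.

In both cases $\flip_k$ preserves $\Sigma$. So the walkers containing $h$ also occupy exactly $\Sigma$ just before $\flip_k$, and the argument can be repeated with the preceding vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $g_1,\dots,g_r$ is a linear extension, then $G$ is acyclic, and both identities hold by \eqref{eq:TW}.

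Suppose that $\row=\tog_{g_1}\circ\cdots\circ\tog_{g_r}$. Each $z\in L$ equals $\row(j_{\U(z)})$, so toggling at $g_r,\dots,g_1$ in turn transforms $\U(z)$ into the disjoint set $\D(z)$. Taking $z=m_g$ shows that every vertex $g$ occurs. If $h\in\D(z)$ and $k\in\U(z)$ are adjacent, then $k$ must be removed before $h$ can be added. So $h$ precedes $k$ in $g_1,\dots,g_r$, and there is no obstruction. Lemma~\ref{lem:obstruction} now gives (i).

Part (ii) follows from Lemmas~\ref{lem:descend}, \ref{lem:noobs} and \ref{lem:obstruction}. The last assertion holds because $G$ has a linear extension exactly when it is acyclic, that is, when $L$ is trim.
\end{proof}

\end{document}
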